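\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Weights beyond Calder\'on--Zygmund theory]{Characterization of the Weights for Fractional Powers and Singular Integrals Beyond Calder\'on--Zygmund Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

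\begin{document}

\begin{abstract}
Let $L$ be an operator on $L^2(\R^n)$ with a bounded holomorphic functional calculus, whose semigroup satisfies $L^{p_0}$--$L^{q_0}$ off-diagonal estimates of order $\kappa$. Among all weights $\omega$ with $\log\omega\in\BMO$, we determine those for which $L^{-\alpha/\kappa}$ maps $L^p(\omega^p)$ to $L^q(\omega^q)$, and those for which the functional calculus is bounded on $L^p(\omega^p)$. In both cases a single scale bound for $e^{-tL}$ is necessary and sufficient, and $p,q$ need not lie between $p_0$ and $q_0$. For elliptic operators in divergence form with complex coefficients, this bound is equivalent to Muckenhoupt's condition tested on local solutions. A corresponding characterization is proved for the Riesz transform.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of results}
The weighted theory of the classical operators is governed by one condition. Let $1<p\le q<\infty$ and $\alpha=n(\frac1p-\frac1q)$. A weight $\omega$ belongs to $A_{p,q}$ if
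\begin{equation}\label{Apq}
\sup_Q\,\ave{\omega}_{q,Q}\ave{\omega^{-1}}_{p',Q}<\infty,\qquad\text{where }\ \ave{f}_{a,Q}:=\Big(\frac1{|Q|}\int_Q|f|^a\Big)^{1/a}
\end{equation}
and $Q$ runs over all cubes. For $p=q$ this says that $\omega^p\in A_p$, and it characterizes the boundedness of the maximal operator and of the Hilbert transform on $L^p(\omega^p)$ \cite{Mu,HMW}. For $p<q$, Muckenhoupt and Wheeden \cite{MW} proved that it characterizes the boundedness of the fractional integral $I_\alpha$ from $L^p(\omega^p)$ to $L^q(\omega^q)$. The sharp constants were found in \cite{Hy,LMPT}. Condition \eqref{Apq} is equivalent to
\[
\|e^{t\Delta}\|_{L^p(\omega^p)\to L^q(\omega^q)}\le Ct^{-\alpha/2},\qquad t>0.
\]
Thus these theorems say that a bound at each single scale implies a bound for operators built from all the scales.

Now replace $-\Delta$ by an operator $L$ whose semigroup has no kernel bounds and only satisfies $L^{p_0}$--$L^{q_0}$ off-diagonal estimates. The model case is an elliptic operator with complex coefficients. The unweighted theory is due to Blunck and Kunstmann \cite{BK} and Auscher \cite{Au2}. Auscher and Martell \cite{AM1,AM3,AM4} proved weighted estimates for the functional calculus and the fractional powers of $L$ under the condition
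\begin{equation}\label{AMcond}
p_0<p\le q<q_0,\qquad \sup_Q\,\ave{\omega}_{\frac{q_0q}{q_0-q},Q}\ave{\omega^{-1}}_{\frac{p_0p}{p-p_0},Q}<\infty .
\end{equation}
Sparse domination later gave quantitative and two-weight versions: see \cite{BFP,Li} for $p=q$, and the work of Bui and Zheng \cite{BZ} for $p<q$.

Condition \eqref{AMcond} sees $L$ only through the numbers $p_0$ and $q_0$, and it is far from necessary; see Section \ref{apps}. This paper determines the weights that are admissible for a given $L$. We know of two earlier results in this direction. In \cite{AM3}, for a weight that satisfies \eqref{AMcond} for at least one exponent, the functional calculus and the Riesz transform are shown to be bounded in the interior of the interval where the corresponding weighted off-diagonal estimates hold. Shen \cite{Sh2} characterized the $A_1$ weights for which the weighted $L^2$ estimate for the gradients of solutions of an elliptic system holds, by a reverse H\"older inequality.

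Write $\Sigma_\mu=\{z\neq0:|\arg z|<\mu\}$. We assume the following; see \cite{Mc} for the terminology.

\begin{enumerate}
\item[(A1)] $L$ is one-to-one and of type $\vartheta\in[0,\pi/2)$ on $L^2(\R^n)$, and it has a bounded $H^\infty(\Sigma_\mu)$ calculus for every $\mu>\vartheta$.
\item[(A2)] There are $\kappa>1$ and $1<p_0<2<q_0<\infty$ such that, for $z$ in any closed subsector of $\Sigma_{\pi/2-\vartheta}$ and all measurable sets $E,F$,
\[
\|\chi_Fe^{-zL}\chi_E\|_{p_0\to q_0}\le C|z|^{-\frac n\kappa(\frac1{p_0}-\frac1{q_0})}\exp\Big(-c\Big(\frac{d(E,F)}{|z|^{1/\kappa}}\Big)^{\frac\kappa{\kappa-1}}\Big).
\]
\end{enumerate}
It is enough to check (A2) for $z>0$, since complex times follow by a Phragm\'en--Lindel\"of argument. For $0<\alpha<n(\frac1{p_0}-\frac1{q_0})$ and $f\in L^{p_0}\cap L^2$, the integral
\[
L^{-\alpha/\kappa}f=\frac1{\Gamma(\alpha/\kappa)}\int_0^\infty t^{\alpha/\kappa}e^{-tL}f\,\frac{\ud t}t
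\]
converges absolutely in $L^2_{\rm loc}$.

A \emph{weight} is a measurable function with $0<\omega<\infty$ a.e. We do not assume local integrability. An operator is called bounded between weighted spaces if the norm inequality holds on the class $\cD$ of bounded, compactly supported functions on whose support the logarithms of the weights are bounded. For $\log\omega\in L^1_{\rm loc}$ we put
\[
\omega_Q:=\exp\Big(\frac1{|Q|}\int_Q\log\omega\Big).
\]

\begin{defn}
Let $1<q<\infty$. A weight $\omega$ belongs to $\cB_q(L)$ if $\log\omega\in\BMO$ and
\[
\|\omega\,e^{-\ell(Q)^\kappa L}h\|_q\le C\,\omega_Q|Q|^{1/q}\ave{h}_{2,Q}
\]
for all cubes $Q$ and all $h\in L^2$ supported in $Q$. For $1<p\le q<\infty$ we set
\[
\cA_{p,q}(L):=\{\omega:\ \omega\in\cB_q(L)\text{ and }\omega^{-1}\in\cB_{p'}(L^*)\}.
\]
\end{defn}

For $L=-\Delta$, the class $\cB_q(L)$ consists of the weights with $\omega^q\in A_\infty$, and $\cA_{p,q}(L)=A_{p,q}$. In general, \eqref{AMcond} implies $\omega\in\cA_{p,q}(L)$ by H\"older's inequality. Our first result is the Muckenhoupt--Wheeden theorem for $L$.

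\begin{thm}\label{thm-frac}
Let $L$ satisfy {\rm(A1)} and {\rm(A2)}. Let $1<p<q<\infty$, and suppose that $\alpha=n(\frac1p-\frac1q)<n(\frac1{p_0}-\frac1{q_0})$. For a weight $\omega$ with $\log\omega\in\BMO$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $L^{-\alpha/\kappa}$ is bounded from $L^p(\omega^p)$ to $L^q(\omega^q)$.
\item $\sup_{t>0}t^{\alpha/\kappa}\|e^{-tL}\|_{L^p(\omega^p)\to L^q(\omega^q)}<\infty$.
\item $\omega\in\cA_{p,q}(L)$.
\end{enumerate}
\end{thm}

The second result treats the diagonal case.

\begin{thm}\label{thm-calc}
Let $L$ satisfy {\rm(A1)} and {\rm(A2)}, let $1<p<\infty$ and $\vartheta<\mu<\pi/2$. For a weight $\omega$ with $\log\omega\in\BMO$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $\|\phi(L)\|_{L^p(\omega^p)\to L^p(\omega^p)}\le C\|\phi\|_\infty$ for all $\phi\in H^\infty(\Sigma_\mu)$.
\item $\sup_{t>0}\|e^{-tL}\|_{L^p(\omega^p)\to L^p(\omega^p)}<\infty$.
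\item $\omega\in\cA_{p,p}(L)$.
\end{enumerate}
\end{thm}

The hypothesis $\log\omega\in\BMO$ carries no restriction on the norm. It holds for all $A_\infty$ weights and for all products of real powers of them. There are also consequences for pairs of weights and for the iterated commutators $T^m_bf(x)=T((b(x)-b)^mf)(x)$. Under (A1) and (A2), they contain the qualitative parts of \cite[Theorems 1.2 and 1.5]{BZ}.

\begin{thm}\label{thm-two}
Let $L$ satisfy {\rm(A1)} and {\rm(A2)}, let $1<p<q<\infty$ and $0<\alpha<n(\frac1{p_0}-\frac1{q_0})$. Suppose that $\lambda\in\cB_q(L)$, $\omega^{-1}\in\cB_{p'}(L^*)$ and
\[
\sup_Q\,\ell(Q)^{\alpha-\frac np+\frac nq}\,\lambda_Q/\omega_Q<\infty .
\]
Then $L^{-\alpha/\kappa}$ is bounded from $L^p(\omega^p)$ to $L^q(\lambda^q)$.
\end{thm}

\begin{cor}\label{cor-comm}
Let $T$ be $L^{-\alpha/\kappa}$ as in Theorem \ref{thm-frac}, or $\phi(L)$ as in Theorem \ref{thm-calc} with $q=p$. If $\omega\in\cA_{p,q}(L)$ and $b\in\BMO$ is real, then $T_b^m$ is bounded from $L^p(\omega^p)$ to $L^q(\omega^q)$ for every $m\ge1$.
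\end{cor}

We now specialize to $L=-\dv A\nabla$, where $A$ is a bounded complex matrix function on $\R^n$ with $\operatorname{Re}A\xi\cdot\bar\xi\ge c|\xi|^2$. Conditions (A1) and (A2) then hold with $\kappa=2$ \cite{Au2}. In this case the semigroup bound itself forces $\log\omega\in\BMO$, and the class $\cA_{p,q}(L)$ has a description in terms of the equation.

\begin{thm}\label{thm-ell}
Let $L=-\dv A\nabla$, $1<p\le q<\infty$ and $\alpha=n(\frac1p-\frac1q)$. For an arbitrary weight $\omega$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $\sup_{t>0}t^{\alpha/2}\|e^{-tL}\|_{L^p(\omega^p)\to L^q(\omega^q)}<\infty$.
\item $\omega\in\cA_{p,q}(L)$.
\item For every cube $Q$ and all weak solutions $u,v\in H^1(2Q)$ of $Lu=0$ and $L^*v=0$ in $2Q$,
\begin{equation}\label{solcond}
\ave{\omega u}_{q,Q}\ave{\omega^{-1}v}_{p',Q}\le C\ave{u}_{2,2Q}\ave{v}_{2,2Q}.
\end{equation}
\end{enumerate}
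If $p=q$, they are also equivalent to statement {\rm(a)} of Theorem \ref{thm-calc}.
\end{thm}

The choice $u=v=1$ in \eqref{solcond} gives \eqref{Apq}. So the correct condition is Muckenhoupt's, with the constants replaced by all local solutions.

\begin{thm}\label{thm-riesz}
Let $L=-\dv A\nabla$, $1<p<\infty$ and $\omega\in\cA_{p,p}(L)$. Then $\nabla L^{-1/2}$ is bounded on $L^p(\omega^p)$ if and only if the operators $\sqrt t\,\nabla e^{-tL}$, $t>0$, are uniformly bounded on $L^p(\omega^p)$.
\end{thm}

\begin{rem}
Our results are qualitative, and they do not replace the bounds for the constants in \cite{BFP,BZ}. Condition (A2) asks for more than the hypothesis of \cite{BZ}, which allows polynomial decay. We do not know whether, for $L=-\dv A\nabla$, statement (a) of Theorem \ref{thm-frac} alone implies $\log\omega\in\BMO$.
\end{rem}

The proofs have three steps. First, an iteration in time turns a bare norm bound into off-diagonal estimates. It is modelled on the extrapolation lemma for ultracontractive semigroups \cite[Chapter II]{VSC}. Second, we show that $|\omega e^{-tL}h|$ satisfies a reverse H\"older inequality with respect to Lebesgue measure, so that Gehring's argument \cite{Ge} improves the exponent. For unweighted gradient estimates, Gehring's lemma was used in this way in \cite{Sh1,AC}. Third, we pass from the constant weight to $\omega$ through the weights $\omega^\theta$, in finitely many steps. For the functional calculus, each step applies the good-$\lambda$ inequality of \cite{AM1} to an operator that has already been conjugated by $\omega^\theta$. For the necessity in Theorem \ref{thm-frac}, each step applies the assumed inequality, as when hypercontractivity is deduced from a Sobolev inequality \cite{Au2}.

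\subsection{Some applications}\label{apps}
\begin{enumerate}[{\rm(a)}]
\item \emph{Real coefficients.} If $A$ is real, local solutions are locally bounded by their $L^2$ averages. Hence \eqref{solcond} is equivalent to \eqref{Apq}, and $\cA_{p,q}(L)=A_{p,q}$.

\item \emph{Complex coefficients.} Let $(p_-,p_+)$ be the interior of the set of exponents $p$ for which $e^{-tL}$ is uniformly bounded on $L^p$. It can be a proper subinterval of $(1,\infty)$ \cite{HMM}. By Theorem \ref{thm-self} below, $1\in\cA_{p,q}(L)$ if and only if $p_-<p\le q<p_+$. So for $\alpha=n(\frac1p-\frac1q)<n(\frac1{p_-}-\frac1{p_+})$, the operator $L^{-\alpha/2}$ maps $L^p$ to $L^q$ exactly when $p_-<p<q<p_+$. The known sufficient range is therefore exact for each individual $L$.

\item \emph{The Hardy operator.} Let $n\ge3$, $0<\varsigma<\frac{n-2}2$ and $L=-\Delta-\varsigma(n-2-\varsigma)|x|^{-2}$. The kernel of $e^{-tL}$ has two-sided Gaussian bounds with the additional factor $(1+\sqrt t/|x|)^\varsigma(1+\sqrt t/|y|)^\varsigma$ \cite{MS}. Thus (A2) holds for $\frac n{n-\varsigma}<p_0<2<q_0<\frac n\varsigma$. With $\varphi_Q(x)=(1+\ell(Q)/|x|)^\varsigma$, the kernel bounds show that
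\[
\omega\in\cA_{p,q}(L)\iff\sup_Q\,\ave{\omega\varphi_Q}_{q,Q}\ave{\omega^{-1}\varphi_Q}_{p',Q}<\infty .
\]
The weight $|x|^\beta$ is admissible when $\varsigma-\frac nq<\beta<\frac n{p'}-\varsigma$. This includes exponents $q\ge n/\varsigma$, for which \eqref{AMcond} is void. If $\frac n{n-\varsigma}<p\le q<\frac n\varsigma$, the weight $\min(1,|x-e_1|)^\beta$ is admissible when $-\frac nq<\beta<\frac n{p'}$, whereas \eqref{AMcond} requires $\beta>\varsigma-\frac nq$.

\item \emph{Other operators.} Theorems \ref{thm-frac}--\ref{thm-two} also apply to the homogeneous elliptic operators of order $2m$ in \cite{Au2}, with $\kappa=2m$, and to Schr\"odinger operators with nonnegative potentials.
\end{enumerate}

The paper is organized as follows. Section \ref{sec-self} proves that the single scale conditions are equivalent and improve themselves. Fractional powers are treated in Section \ref{sec-frac} and the functional calculus in Section \ref{sec-calc}. Section \ref{sec-ell} contains the proofs of Theorems \ref{thm-ell} and \ref{thm-riesz}.

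\section{A self-improvement theorem for weighted semigroups}\label{sec-self}

From now on $L$ satisfies (A1) and (A2). We write $S_r=e^{-r^\kappa L}$, and
\[
M_af(x)=\sup_{Q\ni x}\ave f_{a,Q},\qquad \ave f^D_{a,Q}=\sum_{j\ge0}2^{-jD}\ave f_{a,2^jQ}.
\]
Put $p_1=\max(p_0,q_0')<2$. By H\"older's inequality on cubes of side $|z|^{1/\kappa}$, both $L$ and $L^*$ satisfy (A2) with the exponents $(p_1,p_1')$. By Cauchy's formula, $(zL)^ke^{-zL}$ satisfies the same estimates as $e^{-zL}$. Inequalities proved on $\cD$ extend to the other functions that we use, by truncation and Fatou's lemma.

Let $\log\omega\in\BMO$. By the John--Nirenberg inequality, there are $N_\omega\ge1$ and $0<\gamma<1$ such that, for all cubes,
\begin{gather}
\frac{\omega_Q}{\omega_{Q'}}\lesssim\Big(\frac{\ell(Q)+\ell(Q')+d(Q,Q')}{\min(\ell(Q),\ell(Q'))}\Big)^{N_\omega},\label{growth}\\
\ave\omega_{\gamma,Q}\lesssim\omega_Q,\qquad\ave{\omega^{-1}}_{\gamma,Q}\lesssim\omega_Q^{-1}.\label{JN}
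\end{gather}
H\"older's inequality then gives
\begin{equation}\label{low}
\omega_Q\ave h_{\gamma/2,Q}\lesssim\ave{\omega h}_{\gamma,Q}.
\end{equation}
The same statements hold for $\omega^{-1}$. Let $\omega_r(x)$ be the value of $\omega_Q$ for the cube of side $r$ centred at $x$. Then $\omega_r\simeq\omega_Q$ on any cube $Q$ of side $r$.

All our hypotheses keep their constants under translations, dilations and multiplication of $\omega$ by a constant. When we estimate on a cube $Q_0$, we may therefore assume that $Q_0=[0,1)^n$ and $\omega_{Q_0}=1$. We call this the \emph{normalized} situation.

\begin{defn}
Let $1\le a,b<\infty$. We write $T\in\cO_r(a,b)$ if, for every $D>0$ and all cubes $Q,Q'$ of side $r$,
\[
\ave{T(f\chi_{Q'})}_{b,Q}\le C_D\big(1+d(Q,Q')/r\big)^{-D}\ave f_{a,Q'}.
\]
For families of operators, the constants $C_D$ are required to be uniform.
\end{defn}

The following facts come from summation over a grid of cubes. The class is unchanged if $r$ is replaced by a comparable number, and it grows if $a$ increases or $b$ decreases. Let $T\in\cO_r(a,b)$. Then $T^*\in\cO_r(b',a')$, and $T_1T\in\cO_r(a,c)$ for $T_1\in\cO_r(b,c)$. By \eqref{growth}, $\omega_rT\omega_r^{-1}\in\cO_r(a,b)$. Finally, for every $D$,
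\begin{align}
\ave{Tf}_{b,Q}&\lesssim\ave f^D_{a,Q}\lesssim\inf_QM_af&&(\ell(Q)=r),\label{tail}\\
\|\chi_FT\chi_E\|_{a\to b}&\lesssim r^{\frac nb-\frac na}\big(1+d(E,F)/r\big)^{-D}&&(a\le b).\label{sets}
\end{align}

The main result of this section is the following.

\begin{thm}\label{thm-self}
Let $1<p\le q<\infty$ and $\log\omega\in\BMO$. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\|\omega S_r\omega^{-1}\|_{p\to q}\lesssim r^{\frac nq-\frac np}$ for all $r>0$.
\item $\omega\in\cA_{p,q}(L)$.
\item There are $1<\tilde p<p$ and $q<\tilde q<\infty$ such that
\[
\omega(zL)^ke^{-zL}\omega^{-1}\in\cO_{|z|^{1/\kappa}}(\tilde p,\tilde q)
\]
for each $k\ge0$, uniformly for $z$ in closed subsectors of $\Sigma_{\pi/2-\vartheta}$.
\end{enumerate}
\end{thm}

We need two lemmas. Call a family $(W_r)_{r>0}$ of operators on $L^2$, possibly with vector values, \emph{admissible} if for some $m\ge0$
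\begin{gather*}
W_r=(r/s)^m\,W_s\,e^{-(r^\kappa-s^\kappa)L}\qquad(0<s<r),\\
\|\chi_FW_r\chi_E\|_{2\to2}\lesssim\exp\big(-c(d(E,F)/r)^{\frac\kappa{\kappa-1}}\big).
\end{gather*}
The families $(r^\kappa L)^NS_r$, $N=0,1,\dots$, are admissible. So is $r\nabla S_r$ when $L=-\dv A\nabla$.

\begin{lem}\label{lem-decay}
Let $\log\omega\in\BMO$, $1<p\le q<\infty$, and let $(W_r)$ be admissible. Assume one of the two estimates
\begin{align}
\|\omega W_rh\|_q&\lesssim\omega_Q|Q|^{1/q}\ave h_{2,Q}\qquad(\ell(Q)=r,\ \operatorname{supp}h\subset Q),\label{test}\\
\|\omega W_r\omega^{-1}\|_{p\to q}&\lesssim r^{\frac nq-\frac np}\qquad(r>0).\label{global}
\end{align}
Then $\omega W_r\omega_r^{-1}\in\cO_r(p_1,q)$. In particular, \eqref{test} holds.
\end{lem}

\begin{proof}
Let $g\in\cD$ be supported in a cube $F$, with $\|\omega^{-1}g\|_{q'}=1$, and put $u_r=W_r^*g$. By duality, \eqref{test} gives $\omega_Q^{-1}\ave{u_r}_{2,Q}\lesssim r^{-n/q'}$, while \eqref{global} gives $\|\omega^{-1}u_r\|_{p'}\lesssim r^{n/q-n/p}$. Using \eqref{low} for $\omega^{-1}$ in the second case, we get in both cases
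\begin{equation}\label{start}
r^{n/q'}\omega_Q^{-1}\ave{u_r}_{\gamma/2,Q}\lesssim1\qquad(\ell(Q)=r).
\end{equation}
Define $\theta\in(0,1)$ by $\frac1{p_1}=\frac\theta{p_1'}+\frac{1-\theta}{\gamma/2}$, and let
\[
K(r)=\sup_{\ell(Q)=r}e^{d(Q,F)/r}\,r^{n/q'}\omega_Q^{-1}\ave{u_r}_{p_1',Q}.
\]
If $Q'$ has side $\theta r$, then H\"older's inequality and \eqref{start} give
\[
r^{n/q'}\omega_{Q'}^{-1}\ave{u_{\theta r}}_{p_1,Q'}\lesssim\big(K(\theta r)e^{-d(Q',F)/(\theta r)}\big)^\theta=K(\theta r)^\theta e^{-d(Q',F)/r}.
\]
Since $u_r=\theta^{-m}e^{-(1-\theta^\kappa)r^\kappa L^*}u_{\theta r}$, condition (A2) yields
\[
\ave{u_r}_{p_1',Q}\lesssim\sum_{Q'}e^{-2d(Q,Q')/r}\ave{u_{\theta r}}_{p_1,Q'},
\]
where $Q'$ runs over a grid of cubes of side $\theta r$. Combine these two estimates with \eqref{growth} and $d(Q,F)\le d(Q,Q')+d(Q',F)+\sqrt n\,r$. We obtain $K(r)\le CK(\theta r)^\theta$, with $C\ge1$ independent of $g$, $F$ and $r$. Hence
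\[
K(r)\le C^{1/(1-\theta)}K(\theta^kr)^{\theta^k},\qquad k\ge1 .
\]
Admissibility and (A2) give the a priori bound $\ave{u_s}_{p_1',Q}\lesssim s^{-n/2}e^{-2d(Q,F)/s}\|g\|_2$ for $\ell(Q)=s$. By \eqref{growth}, $K(s)$ therefore grows at most like a power of $1/s$ as $s\to0$. Letting $k\to\infty$, we find $K(r)\le C^{1/(1-\theta)}$. For $r=\ell(F)$ this says that $\omega_r^{-1}W_r^*\omega\in\cO_r(q',p_1')$, which is the dual form of the assertion. Estimate \eqref{test} follows from \eqref{sets}.
\end{proof}

The second lemma is a statement about functions. In the normalized situation we put
\[
G(x)=(1+d(x,Q_0))^{-n}.
\]

\begin{lem}\label{lem-gehring}
Let $1<q<\infty$, $1\le a<b<\infty$ and $D>N_\omega+n$. For a function $U$, put
\[
[U]_Q=\ave{\omega U}_{q,Q}+\omega_Q\ave U_{b,Q}.
\]
Suppose that
\begin{align}
[U]_Q&\le C_0\inf_QG&&(\ell(Q)=1),\label{G1}\\
[U]_Q&\le C_0\,\omega_Q\ave U^D_{a,Q}+C_0\inf_QG&&(\ell(Q)\le1).\label{G2}
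\end{align}
Then $\|\omega U\|_{q+\epsilon}\le C$, where $\epsilon>0$ and $C$ do not depend on $U$.
\end{lem}

\begin{proof}
Let $F=\omega|U|$. By \eqref{G1}, $F\in L^q$ and $U\in L^b_{\rm loc}$. Hence
\[
H(x):=\sup\{[U]_Q:\ x\in Q,\ \ell(Q)\le1\}
\]
is finite a.e. Fix $Q\ni x$ with $\ell(Q)\le1$, and consider $P=2^jQ$. Define $\theta\in(0,1)$ by $\frac1a=\frac\theta b+\frac{1-\theta}{\gamma/2}$. If $\ell(P)\le1$, then \eqref{growth}, H\"older's inequality and \eqref{low} give
\[
\omega_Q\ave U_{a,P}\lesssim2^{jN_\omega}H(x)^\theta M_\gamma F(x)^{1-\theta}.
\]
If $\ell(P)>1$, we cover $P$ by unit subcubes and use \eqref{G1}. This gives $\omega_Q\ave U_{a,P}\lesssim2^{j(N_\omega+n)}G(x)$. So \eqref{G2} implies $H\lesssim H^\theta(M_\gamma F)^{1-\theta}+G$, and therefore $H\lesssim M_\gamma F+G$ a.e. For $\ell(Q)>1$, \eqref{G1} gives $\ave F_{q,Q}\lesssim\ave G_{q,Q}$. Altogether,
\[
M_qF\lesssim M_\gamma F+M_qG\quad\text{a.e.}
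\]

The rest is Gehring's argument. By the reverse and the direct weak type inequalities for the maximal operator, there is $c\in(0,1)$ such that
\[
\int_{\{F>\tau\}}F^q\lesssim\tau^q|\{M_qF>\tau\}|\lesssim\tau^{q-\gamma}\int_{\{F>c\tau\}}F^\gamma+\tau^q|\{M_qG>c\tau\}| .
\]
Multiply by $\epsilon\tau^{\epsilon-1}$, where $0<\epsilon<1$, and integrate over $0<\tau<\Lambda$. We get
\[
\int F^q\min(F,\Lambda)^\epsilon\le C_1\epsilon\int F^q\min(F,\Lambda)^\epsilon+C_1\|M_qG\|_{q+\epsilon}^{q+\epsilon},
\]
with $C_1\ge1$ independent of $\epsilon$ and $\Lambda$. The left side is finite, and $M_qG\in L^{q+\epsilon}$. Take $\epsilon=1/(2C_1)$ and let $\Lambda\to\infty$.
\end{proof}

Fix an integer $M$ with $\kappa M>N_\omega+n$, and put
\begin{equation}\label{RP}
R_r=(I-S_r)^M=\int_{[0,r^\kappa]^M}L^Me^{-(\tau_1+\dots+\tau_M)L}\ud\tau,\qquad P_r=I-R_r .
\end{equation}
The operator $P_r$ is a linear combination of $e^{-jr^\kappa L}$, $1\le j\le M$.

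\begin{prop}\label{prop-open}
If $\omega\in\cB_q(L)$, then $\omega\in\cB_{q+\epsilon}(L)$ for some $\epsilon>0$.
\end{prop}

\begin{proof}
In the normalized situation, let $h$ be supported in $Q_0$ with $\|h\|_2=1$, and put $u=e^{-L}h$. We apply Lemma \ref{lem-gehring} to $U=u$, with $a=p_1$ and $b=p_1'$. By Lemma \ref{lem-decay}, (A2) and \eqref{tail}, for every $D$,
\begin{equation}\label{onecube}
[e^{-tL}f]_Q\lesssim\omega_Q\ave f^D_{p_1,Q}\qquad(t\simeq\ell(Q)^\kappa).
\end{equation}
Write $L^ke^{-tL}h=e^{-L/2}(L^ke^{-(t-1/2)L}h)$. Then \eqref{onecube}, (A2) and \eqref{growth} give
\begin{equation}\label{unit}
[L^ke^{-tL}h]_Q\lesssim\inf_QG\qquad(\ell(Q)=1,\ 0\le k\le M,\ 1\le t\le M+1).
\end{equation}
This contains \eqref{G1}.

Now let $\ell(Q)=s\le1$, and split $u=P_su+R_su$. By \eqref{onecube}, $[P_su]_Q\lesssim\omega_Q\ave u^D_{p_1,Q}$. Let $\widehat Q\supset Q$ be a unit cube. By \eqref{growth}, \eqref{RP} and \eqref{unit},
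\[
[R_su]_Q\lesssim s^{-n-N_\omega}[R_su]_{\widehat Q}\lesssim s^{\kappa M-n-N_\omega}\inf_{\widehat Q}G\le\inf_QG .
\]
This proves \eqref{G2}. Hence $\|\omega e^{-L}h\|_{q+\epsilon}\lesssim1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-self}]
If (i) holds, we apply Lemma \ref{lem-decay} to $(L,\omega,p,q)$ and to $(L^*,\omega^{-1},q',p')$, and obtain (ii). Assume (ii). By Proposition \ref{prop-open} and Lemma \ref{lem-decay}, applied to $L$ and to $L^*$, there are $\tilde p<p$ and $\tilde q>q$ with
\begin{equation}\label{inout}
\omega S_r\omega_r^{-1}\in\cO_r(p_1,\tilde q),\qquad\omega_rS_r\omega^{-1}\in\cO_r(\tilde p,p_1').
\end{equation}
Given $z$ in a closed subsector, let $r^\kappa=\delta|z|$. If $\delta$ is small, then $z'=z-2r^\kappa$ lies in a slightly larger closed subsector and $|z'|\simeq|z|$. Statement (iii) follows from the factorization
\[
\omega(zL)^ke^{-zL}\omega^{-1}=(\omega S_r\omega_r^{-1})\big(\omega_r(zL)^ke^{-z'L}\omega_r^{-1}\big)(\omega_rS_r\omega^{-1}).
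\]
Finally, (iii) implies (i) by \eqref{sets}.
\end{proof}

\section{Weighted estimates for fractional powers}\label{sec-frac}

In this section we prove Theorems \ref{thm-two} and \ref{thm-frac}, in this order.

\begin{proof}[Proof of Theorem \ref{thm-two}]
Let $\alpha_0=n(\frac1p-\frac1q)\in(0,n)$. As in \eqref{inout}, there are $\tilde p<p$ and $\tilde q>q$ with $\lambda S_r\lambda_r^{-1}\in\cO_r(p_1,\tilde q)$ and $\omega_rS_r\omega^{-1}\in\cO_r(\tilde p,p_1')$. By hypothesis, $\lambda_r/\omega_r\lesssim r^{\alpha_0-\alpha}$. Composing, we get
\[
r^{\alpha-\alpha_0}\lambda S_r\omega^{-1}\in\cO_r(\tilde p,\tilde q).
\]
Let $f,g\in\cD$. Using \eqref{tail} on a grid of cubes of side $r$, we have
\begin{align*}
r^\alpha|\ave{\lambda S_r\omega^{-1}f,g}|&\lesssim r^{\alpha_0}\sum_Q|Q|\inf_QM_{\tilde p}f\,\inf_QM_{\tilde q'}g\\
&\le r^{\alpha_0-n}\iint_{|x-y|\le\sqrt n\,r}M_{\tilde p}f(y)\,M_{\tilde q'}g(x)\ud x\ud y .
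\end{align*}
Integration with respect to $\ud r/r$ gives
\[
|\ave{\lambda L^{-\alpha/\kappa}\omega^{-1}f,g}|\lesssim\ave{I_{\alpha_0}M_{\tilde p}f,M_{\tilde q'}g}\lesssim\|f\|_p\|g\|_{q'} .
\]
The last step uses the Hardy--Littlewood--Sobolev inequality together with $\tilde p<p$ and $\tilde q'<q'$.
\end{proof}

For the necessity there is no positive kernel to exploit. We use the following lemma instead.

\begin{lem}\label{lem-chain}
Assume statement {\rm(a)} of Theorem \ref{thm-frac}. If the integer $N$ is large enough, then $W_r=(r^\kappa L)^NS_r$ satisfies \eqref{test}.
\end{lem}

\begin{proof}
Choose $p_0<p_*<q_*<q_0$ with $\frac1{p_*}-\frac1{q_*}=\frac\alpha n$. By (A2) and Theorem \ref{thm-two} with constant weights, $L^{-\alpha/\kappa}$ maps $L^{p_*}$ to $L^{q_*}$. For $0\le\theta\le1$ let
\[
\frac1{p(\theta)}=\frac{1-\theta}{p_*}+\frac\theta p,\qquad\frac1{q(\theta)}=\frac1{p(\theta)}-\frac\alpha n .
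\]
Interpolation with change of measure \cite{SW} gives
\begin{equation}\label{interp}
\|\omega^\theta L^{-\alpha/\kappa}f\|_{q(\theta)}\lesssim\|\omega^\theta f\|_{p(\theta)},\qquad f\in L^{p_0}\cap L^2 .
\end{equation}
Choose an integer $J$ so that $\eta=1/J$ satisfies $\eta(\frac32+\frac2\gamma)\le\frac\alpha n$. Let $N$ satisfy $\eta(\kappa N-2N_\omega)>n$.

In the normalized situation, let $h$ be supported in $Q_0$ with $\|h\|_2=1$. For real $\beta>0$ and an integer $m>\beta$, we have
\[
L^\beta e^{-L}h=\frac1{\Gamma(m-\beta)}\int_0^\infty\tau^{m-\beta-1}L^me^{-(1+\tau)L}h\ud\tau .
\]
By (A2), for a unit cube $Q$ with $d=d(Q,Q_0)$ and for $D>\kappa\beta$,
\begin{equation}\label{fracdecay}
\ave{L^\beta e^{-L}h}_{q_0,Q}\lesssim\int_0^\infty\frac{\tau^{m-\beta-1}}{(1+\tau)^m}\Big(1+\frac d{(1+\tau)^{1/\kappa}}\Big)^{-D}\ud\tau\lesssim(1+d)^{-\kappa\beta}.
\end{equation}
Put $u_k=L^{N+(J-k)\alpha/\kappa}e^{-L}h$ for $0\le k\le J$. Then $u_k\in L^{p_0}\cap L^2$ and $u_{k+1}=L^{-\alpha/\kappa}u_k$. We claim that
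\begin{equation}\label{claim}
\|\omega^{k\eta}u_k\|_{q(k\eta)}\lesssim1,\qquad0\le k\le J .
\end{equation}
For $k=0$ this follows from \eqref{fracdecay}. Suppose that it holds for some $k<J$, and let $\theta=k\eta$. Write
\[
\omega^{\theta+\eta}|u_k|=(\omega^\theta|u_k|)^{1-\eta}\,|u_k|^\eta\,\omega^{\eta(1+\theta)} .
\]
By the choice of $\eta$,
\[
\frac{1-\eta}{q(\theta)}+\frac\eta2+\frac{2\eta}\gamma\le\frac1{p(\theta)}-\eta\le\frac1{p(\theta+\eta)} .
\]
On a unit cube $Q$, H\"older's inequality, \eqref{fracdecay}, \eqref{JN} and \eqref{growth} therefore give
\[
\ave{\omega^{\theta+\eta}u_k}_{p(\theta+\eta),Q}\lesssim\ave{\omega^\theta u_k}_{q(\theta),Q}^{1-\eta}\ave{u_k}_{2,Q}^\eta\ave\omega_{\gamma,Q}^{\eta(1+\theta)}\lesssim(1+d)^{-\eta(\kappa N-2N_\omega)} .
\]
Summing over the unit grid, we get $\|\omega^{\theta+\eta}u_k\|_{p(\theta+\eta)}\lesssim1$. Now \eqref{interp} gives \eqref{claim} for $k+1$. The case $k=J$ of \eqref{claim} is the assertion.
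\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-frac}]
Statements (b) and (c) are equivalent by Theorem \ref{thm-self}, and (c) implies (a) by Theorem \ref{thm-two} with $\lambda=\omega$.

Assume (a). By duality, (a) also holds for $(L^*,\omega^{-1},q',p')$. Apply Lemmas \ref{lem-chain} and \ref{lem-decay} in both cases, with the same $N$. For $W_r=(r^\kappa L)^NS_r$ we obtain
\[
\omega W_r\omega_r^{-1}\in\cO_r(p_1,q),\qquad\omega_rW_r\omega^{-1}\in\cO_r(p,p_1').
\]
Hence $\omega W_r^2\omega^{-1}\in\cO_r(p,q)$, and \eqref{sets} gives $\|\omega L^{2N}e^{-tL}\omega^{-1}\|_{p\to q}\lesssim t^{-2N-\alpha/\kappa}$. Since $L$ is one-to-one,
\[
e^{-tL}f=\frac1{(2N-1)!}\int_0^\infty\tau^{2N-1}L^{2N}e^{-(t+\tau)L}f\ud\tau
\]
as an improper integral in $L^2$. Therefore
\[
\|\omega e^{-tL}\omega^{-1}\|_{p\to q}\lesssim\int_0^\infty\tau^{2N-1}(t+\tau)^{-2N-\alpha/\kappa}\ud\tau\lesssim t^{-\alpha/\kappa},
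\]
which is (b).
\end{proof}

\section{Weighted estimates for the functional calculus}\label{sec-calc}

This section proves Theorem \ref{thm-calc} and Corollary \ref{cor-comm}. We use the following consequence of the good-$\lambda$ inequality of Auscher and Martell. Here $A_s$ and ${\rm RH}_s$ are the usual Muckenhoupt and reverse H\"older classes.

\begin{lem}[{\cite[Theorem 3.1 and the proof of Theorem 3.7]{AM1}}]\label{lem-AM}
Let $1\le\sigma<\sigma_1<b<\infty$ and $w\in A_{\sigma_1/\sigma}\cap{\rm RH}_{(b/\sigma_1)'}$. Let $f,F\in L^\sigma$. Suppose that on every cube $Q$ we can write $F=g_Q+h_Q$ with
\[
\ave{g_Q}_{\sigma,Q}\le C_0\inf_QM_\sigma f,\qquad\ave{h_Q}_{b,Q}\le C_0\inf_QM_\sigma F .
\]
Then $\|F\|_{L^{\sigma_1}(w)}\le C\|f\|_{L^{\sigma_1}(w)}$, with $C$ independent of $f$ and $F$.
\end{lem}

Fix $1<p<\infty$ and $\omega\in\cA_{p,p}(L)$. For an operator $X$ and $0\le\theta\le1$, write $X^{(\theta)}=\omega^\theta X\omega^{-\theta}$. Given a small $\epsilon>0$, let
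\[
\frac1{p_\theta}=\frac{1-\theta}2+\frac\theta p,\qquad\frac1{a_\theta}=\frac1{p_\theta}+\epsilon,\qquad\frac1{b_\theta}=\frac1{p_\theta}-\epsilon .
\]
(In this notation $p_\theta$ is always a point of the path, not one of the fixed exponents of (A2) or Section \ref{sec-self}.) If $\epsilon$ is small enough, then $1<a_\theta<b_\theta<\infty$ and
\begin{equation}\label{path}
\big((zL)^ke^{-zL}\big)^{(\theta)}\in\cO_{|z|^{1/\kappa}}(a_\theta,b_\theta),\qquad0\le\theta\le1 .
\end{equation}
Indeed, this holds for $\theta=0$ by (A2) and for $\theta=1$ by Theorem \ref{thm-self}. For the other values we interpolate with change of measure on each pair of cubes. The point is that $\epsilon$ does not depend on $\theta$.

\begin{prop}\label{prop-path}
Let $T$ be a bounded linear operator on $L^2$, possibly with vector values, and let $R_r,P_r$ be as in \eqref{RP}. Suppose that, for $0\le\theta\le1$ and $a_\theta\le\sigma\le b_\theta$,
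\begin{align}
\|\chi_F(TR_r)^{(\theta)}\chi_E\|_{\sigma\to\sigma}&\lesssim\big(r/d(E,F)\big)^{\kappa M}&&(d(E,F)\ge r),\label{H1}\\
\ave{(TP_r)^{(\theta)}f}_{b_\theta,Q}&\lesssim\inf_QM_{p_\theta}(T^{(\theta)}f)&&(\ell(Q)=r).\label{H2}
\end{align}
Then $T$ is bounded on $L^p(\omega^p)$.
\end{prop}

\begin{proof}
We begin with an observation. Suppose that $T^{(\theta)}$ is bounded on $L^\sigma$, where $a_\theta\le\sigma\le b_\theta$. Then, for $\ell(Q)=r$,
\begin{equation}\label{osc}
\ave{(TR_r)^{(\theta)}f}_{\sigma,Q}\lesssim\inf_QM_\sigma f,\qquad\ave{((TR_r)^{(\theta)})^*g}_{\sigma',Q}\lesssim\inf_QM_{\sigma'}g .
\end{equation}
For the parts of $f$ and $g$ in $4Q$, we use the $L^\sigma$ bounds of $T^{(\theta)}$ and $R_r^{(\theta)}$. For the parts in $2^{j+1}Q\setminus2^jQ$, $j\ge2$, we use \eqref{H1}. The resulting series converges because $\kappa M>n$.

The operator $T^{(0)}=T$ is bounded on $L^2$. It suffices to find $\delta_0>0$ with the following property: if $T^{(\theta)}$ is bounded on $L^{p_\theta}$ and $0<\delta\le\min(\delta_0,1-\theta)$, then $T^{(\theta+\delta)}$ is bounded on $L^{p_{\theta+\delta}}$.

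\emph{Step 1: we change the weight and raise the exponent.} Let $\frac1{\sigma_1}=\frac1{p_\theta}-\frac\epsilon4$. The ratios $\sigma_1/p_\theta$ and $b_\theta/\sigma_1$ are at least $1+\epsilon/4$, and $\sigma_1$ is bounded independently of $\theta$. By \eqref{JN}, there is $\delta_0\in(0,\epsilon/8]$, independent of $\theta$, such that
\[
\omega^{\delta\sigma_1}\in A_{\sigma_1/p_\theta}\cap{\rm RH}_{(b_\theta/\sigma_1)'},\qquad0<\delta\le\delta_0 .
\]
Apply Lemma \ref{lem-AM} with $\sigma=p_\theta$ and $b=b_\theta$ to
\[
T^{(\theta)}f=(TR_r)^{(\theta)}f+(TP_r)^{(\theta)}f,\qquad r=\ell(Q).
\]
Its hypotheses are \eqref{osc} and \eqref{H2}. We conclude that $T^{(\theta+\delta)}$ is bounded on $L^{\sigma_1}$.

\emph{Step 2: we lower the exponent.} Put $\theta_1=\theta+\delta$. Since $|1/p_{\theta_1}-1/p_\theta|\le\epsilon/16$, we have
\[
a_{\theta_1}<p_{\theta_1}<\sigma_1<b_{\theta_1}.
\]
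Write
\[
(T^{(\theta_1)})^*g=((TR_r)^{(\theta_1)})^*g+(P_r^{(\theta_1)})^*(T^{(\theta_1)})^*g .
\]
The first term is controlled by \eqref{osc} with $\sigma=\sigma_1$. By \eqref{path}, $(P_r^{(\theta_1)})^*\in\cO_r(\sigma_1',a_{\theta_1}')$, so the second term is controlled by \eqref{tail}. Apply Lemma \ref{lem-AM} with $w=1$ and the exponents $\sigma_1'<p_{\theta_1}'<a_{\theta_1}'$. It shows that $(T^{(\theta_1)})^*$ is bounded on $L^{p_{\theta_1}'}$, which completes the step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-calc}]
Clearly (a) implies (b), and (b) is equivalent to (c) by Theorem \ref{thm-self}. Assume (c), and let $T=\phi(L)$ with $\|\phi\|_\infty\le1$. By the convergence lemma of \cite{Mc} and Fatou's lemma, we may assume that $\phi$ has power decay at $0$ and at $\infty$. We verify the hypotheses of Proposition \ref{prop-path}, with constants independent of $\phi$.

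Since $T$ commutes with $P_r$, \eqref{H2} follows from \eqref{path} and \eqref{tail}.

For \eqref{H1} we use the standard representation \cite{Au2}. Let $\vartheta<\vartheta_1<\vartheta_2<\mu$ and $\Gamma_\pm=\R_+e^{\pm i(\pi/2-\vartheta_1)}$. Write $TR_r$ as a Cauchy integral over $\partial\Sigma_{\vartheta_2}$, and write the resolvent as a Laplace transform along $\Gamma_\pm$. This gives
\[
TR_r=\sum_\pm\int_{\Gamma_\pm}e^{-zL}\eta_\pm(z)\ud z,
\]
where
\[
|\eta_\pm(z)|\lesssim\int_0^\infty e^{-c\tau|z|}\min(1,r^\kappa\tau)^M\ud\tau\lesssim\frac1{|z|}\min\Big(1,\frac{r^\kappa}{|z|}\Big)^M .
\]
Let $d=d(E,F)\ge r$ and $D>\kappa M$. By \eqref{path} and \eqref{sets}, the left side of \eqref{H1} is at most a constant times
\begin{equation}\label{integral}
\int_0^\infty\min\Big(1,\frac{r^\kappa}t\Big)^M\Big(1+\frac d{t^{1/\kappa}}\Big)^{-D}\frac{\ud t}t\lesssim\Big(\frac rd\Big)^{\kappa M}.
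\end{equation}
Proposition \ref{prop-path} now gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-comm}]
By Theorem \ref{thm-self}, $\omega S_r\omega^{-1}\in\cO_r(\tilde p,\tilde q)$ with $\tilde p<p$ and $\tilde q>q$. By H\"older's inequality and the John--Nirenberg inequality, there is $s_0>0$ such that
\[
e^{sb}\omega S_r\omega^{-1}e^{-sb}\in\cO_r(p,q),\qquad|s|\le s_0 .
\]
Hence $e^{\pm s_0b}\omega\in\cA_{p,q}(L)$. By Theorem \ref{thm-frac} or Theorem \ref{thm-calc}, and interpolation, the operators $e^{zb}Te^{-zb}$ with $|z|\le s_0$ are uniformly bounded from $L^p(\omega^p)$ to $L^q(\omega^q)$. As in \cite{CRW}, we conclude with the formula
\[
T_b^m=\frac{m!}{2\pi i}\int_{|z|=s_0}e^{zb}Te^{-zb}\frac{\ud z}{z^{m+1}} . \qedhere
\]
\end{proof}

\section{Applications to operators in divergence form}\label{sec-ell}

Throughout this section $L=-\dv A\nabla$ and $\kappa=2$. We use the following facts, for which we refer to \cite{Au2}.
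\begin{itemize}
\item The operators $\sqrt t\,\nabla e^{-tL}$ and $\sqrt t\,e^{-tL}\dv$ satisfy Gaussian $L^2$ off-diagonal estimates.
\item We have $e^{-tL}1=1$ in $L^2_{\rm loc}$.
\item The Riesz transform $\cR=\nabla L^{-1/2}$ is bounded on $L^2$ \cite{AHLMT}.
\end{itemize}
We also use that a weak solution of $Lu=0$ in $2Q$ satisfies
\begin{equation}\label{RHsol}
\ave u_{2,Q}\lesssim_a\ave u_{a,2Q}\qquad\text{for every }a>0 .
\end{equation}
This follows from the Caccioppoli and Sobolev inequalities, and the self-improvement of weak reverse H\"older inequalities \cite{IN}.

The first lemma is a quantitative version of Ouhabaz's invariance criterion \cite{Ou}.

\begin{lem}\label{lem-bmo}
If statement {\rm(a)} of Theorem \ref{thm-ell} holds, then $\log\omega\in\BMO$.
\end{lem}

\begin{proof}
We use the theorem of John and Str\"omberg \cite{St}. It suffices to find $C$ such that, on three quarters of any cube $Q$, the values of $\omega$ lie in an interval $[\lambda_-,\lambda_+]$ with $\lambda_+\le C\lambda_-$. By scaling, let $Q$ be a unit cube. Fix a Lipschitz cutoff $v$ with $\chi_Q\le v\le\chi_{2Q}$.

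For $\lambda>0$ and $0<t<1$, let $E=\{\omega\le\lambda\}$, $f=v\chi_E$ and $u=(I+tL)^{-1}f$. Since $f-u=tLu$, we can compute $\ave{f-u,f}$ in two ways:
\[
\|f-u\|_2^2+t\ave{A\nabla u,\nabla u}=\ave{f-u,f}=t\ave{A\nabla u,\nabla v}+\ave{u,v\chi_{E^c}} .
\]
Ellipticity gives
\begin{equation}\label{energy}
\|f-u\|_2^2+t\|\nabla u\|_2^2\lesssim t+|\ave{u,v\chi_{E^c}}| .
\end{equation}
For $K>1$ put $Z_\lambda=2Q\cap\{\lambda<\omega\le K\lambda\}$. We have $u=\int_0^\infty e^{-\tau}e^{-\tau tL}f\ud\tau$. On $Z_\lambda$ we use that the semigroup is contractive on $L^2$. On $\{\omega>K\lambda\}$ we also use the hypothesis. This yields
\[
|\ave{u,v\chi_{E^c}}|\lesssim|Z_\lambda|^{1/2}+\int_0^\infty e^{-\tau}\min\big(1,K^{-1}(\tau t)^{-\alpha/2}\big)\ud\tau .
\]
Choose $K=K(t)$ so that the integral is at most $t$. If $|Z_\lambda|\le t^2$, then \eqref{energy} gives
\[
\|\chi_E-u\|_{L^2(Q)}^2\lesssim t,\qquad\|\nabla u\|_2\lesssim1 .
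\]
We can fix $t$, independently of $Q$ and $\lambda$, so small that these two bounds imply $|Q\cap E|\notin[\frac18,\frac78]$. Otherwise Rellich's theorem would produce a nonconstant characteristic function in $H^1(Q)$.

Let $\lambda_-$ be the least $\lambda$ with $|Q\cap\{\omega\le\lambda\}|\ge\frac18$, and let $\lambda_+$ be the infimum of the $\lambda$ with $|Q\cap\{\omega\le\lambda\}|>\frac78$. Then $\lambda_-\le\omega\le\lambda_+$ on three quarters of $Q$. For $\lambda_-\le\lambda<\lambda_+$ we must have $|Z_\lambda|>t^2$. The sets $Z_{K^i\lambda_-}$, $i\ge0$, are disjoint subsets of $2Q$. Hence $\lambda_+\le K^{2^nt^{-2}}\lambda_-$.
\end{proof}

The second lemma passes between the semigroup and local solutions. For an unweighted principle of this kind, see \cite{Au1}.

\begin{lem}\label{lem-sol}
Let $\log\omega\in\BMO$ and $1<q<\infty$. Then $\omega\in\cB_q(L)$ if and only if
\begin{equation}\label{solone}
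\ave{\omega u}_{q,Q}\lesssim\omega_Q\ave u_{2,2Q}
\end{equation}
for all cubes $Q$ and all weak solutions $u\in H^1(2Q)$ of $Lu=0$ in $2Q$.
\end{lem}

\begin{proof}
Let $\omega\in\cB_q(L)$, and normalize so that $Q=Q_0$ and $\ave u_{2,2Q}=1$. Take $\eta\in C_c^\infty(\frac32Q)$ with $\eta=1$ on $\frac54Q$. Then $L(\eta u)=f_0+\dv f_1$, where $f_0=-A\nabla u\cdot\nabla\eta$ and $f_1=-uA\nabla\eta$. These functions vanish on $\frac54Q$, and $\|f_i\|_2\lesssim1$ by Caccioppoli's inequality. We have
\[
\eta u=e^{-L}(\eta u)+\int_0^1e^{-tL}(f_0+\dv f_1)\ud t .
\]
By Lemma \ref{lem-decay} and composition, both $\omega S_s\omega_s^{-1}$ and $\omega\,(sS_s\dv)\,\omega_s^{-1}$ belong to $\cO_s(2,q)$. Hence $\ave{\omega e^{-L}(\eta u)}_{q,Q}\lesssim1$. Moreover, if $P\subset Q$ has side $s=\sqrt t$, then for large $D$
\[
\ave{\omega e^{-tL}(f_0+\dv f_1)}_{q,P}\lesssim s^{-1}\omega_P\big(\ave{f_0}^D_{2,P}+\ave{f_1}^D_{2,P}\big)\lesssim s^{D-1-N_\omega}\le1 .
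\]
This proves \eqref{solone}.

Conversely, assume \eqref{solone}. Let $\Delta_m$ be the family of dyadic cubes of side $2^{-m}$, and put
\[
\cN_m(u)=\Big(\sum_{Q\in\Delta_m}|Q|\,\omega_Q^q\ave u_{2,Q}^q\Big)^{1/q}.
\]
We claim that, for $u$ in the domain of $L$ and $m\ge0$,
\begin{equation}\label{rec}
\cN_m(u)\lesssim\cN_0(u)+\sum_{k=0}^m4^{-k}\cN_k(Lu).
\end{equation}
Let $P$ be a dyadic cube with $\ell(P)\ge2^{-m}$, and let $y$ be a solution in $4P$. By \eqref{RHsol} and \eqref{low}, $\omega_Q\ave y_{2,Q}\lesssim\ave{\omega y}_{q,2Q}$ for $Q\subset P$. Together with \eqref{solone} on $2P$, this gives
\begin{equation}\label{harm}
\sum_{Q\in\Delta_m,\,Q\subset P}|Q|\,\omega_Q^q\ave y_{2,Q}^q\lesssim\int_{2P}|\omega y|^q\lesssim|P|\,\omega_P^q\ave y_{2,4P}^q .
\end{equation}
Let $z_P\in H_0^1(4P)$ solve $Lz_P=Lu$ in $4P$. By ellipticity and Poincar\'e's inequality,
\[
\ave{z_P}_{2,4P}\lesssim\ell(P)^2\ave{Lu}_{2,4P}.
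\]
If $Q\in\Delta_m$ has the ancestors $P_k\in\Delta_k$, then on $Q$
\[
u=(u-z_{P_0})+\sum_{k=1}^m(z_{P_{k-1}}-z_{P_k})+z_{P_m}.
\]
The first bracket is a solution in $4P_0$, and the bracket with index $k$ is a solution in $4P_k$. Apply \eqref{harm} to each of them, and sum over the cubes of each generation. By Minkowski's inequality and \eqref{growth}, we obtain \eqref{rec}.

In the normalized situation, let $h$ be supported in $Q_0$ with $\|h\|_2=1$, and put $u_j=L^je^{-L}h$. By (A2) and \eqref{growth},
\[
\cN_0(u_j)\lesssim_j1,\qquad\cN_m(u_j)\lesssim_j2^{mJ},
\]
where $J$ is an integer larger than $n+N_\omega$. By \eqref{rec}, a bound $\cN_m(u_{j+1})\lesssim2^{mi}$ with $i\ge1$ implies $\cN_m(u_j)\lesssim2^{m(i-1)}$. Starting from $u_J$, we reach $\sup_m\cN_m(u_0)\lesssim1$. Lebesgue's differentiation theorem and Fatou's lemma give $\|\omega e^{-L}h\|_q\lesssim1$. Thus $\omega\in\cB_q(L)$.
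\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ell}]
Statements (a) and (b) are equivalent by Lemma \ref{lem-bmo} and Theorem \ref{thm-self}. If (b) holds, we multiply \eqref{solone} by its analogue for $(L^*,\omega^{-1},p')$ and get (c).

Assume (c). The choice $u=v=1$ gives \eqref{Apq}, so $\log\omega\in\BMO$. By Jensen's inequality, $\ave{\omega^{-1}}_{p',Q}\ge\omega_Q^{-1}$. Hence the choice $v=1$ gives \eqref{solone}, and $\omega\in\cB_q(L)$ by Lemma \ref{lem-sol}. In the same way, the choice $u=1$ gives $\omega^{-1}\in\cB_{p'}(L^*)$.

The last assertion follows from Theorem \ref{thm-calc}, because a bounded calculus implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-riesz}]
Put $W_r=r\nabla S_r$. If $\cR$ is bounded on $L^p(\omega^p)$, then so is $W_r=\cR\,(r^2L)^{1/2}S_r$, uniformly in $r$, by Theorem \ref{thm-calc}. Conversely, assume that the $W_r$ are uniformly bounded on $L^p(\omega^p)$.

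\emph{Step 1: self-improvement.} By Lemma \ref{lem-decay}, $\omega W_r\omega_r^{-1}\in\cO_r(p_1,p)$. Define $[\,\cdot\,]_Q$ with $q=p$ and $b=2$. Then
\[
[\sqrt t\,\nabla e^{-tL}f]_Q\lesssim\omega_Q\ave f^{D+1}_{2,Q}\qquad(t\simeq\ell(Q)^2).
\]
We repeat the proof of Proposition \ref{prop-open} with $U=|\nabla u|$, where $u=e^{-L}h$, and with $a=\max(1,\frac{2n}{n+2})<2$. Condition \eqref{G1} and the estimate for $\nabla R_su$ are obtained exactly as there. Let $c$ be the mean of $u$ on $Q$, and let $s=\ell(Q)$. Since $e^{-tL}1=1$, the Sobolev--Poincar\'e inequality gives
\[
[\nabla P_su]_Q=[\nabla P_s(u-c)]_Q\lesssim s^{-1}\omega_Q\ave{u-c}^{D+1}_{2,Q}\lesssim\omega_Q\ave{\nabla u}^D_{a,Q}.
\]
Thus \eqref{G2} holds. By Lemmas \ref{lem-gehring} and \ref{lem-decay}, $\omega W_r\omega_r^{-1}\in\cO_r(p_1,\tilde q)$ for some $\tilde q>p$. Composing with the second operator in \eqref{inout}, we get $\omega W_r\omega^{-1}\in\cO_r(\tilde p,\tilde q)$.

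The same argument applies to the constant weight with $p=2$. After interpolation and a decrease of $\epsilon$, we have \eqref{path} together with
\begin{equation}\label{pathgrad}
W_r^{(\theta)}\in\cO_r(a_\theta,b_\theta),\qquad0\le\theta\le1 .
\end{equation}

\emph{Step 2: proof of \eqref{H1} for $T=\cR$.} We have
\[
\cR R_r=\pi^{-1/2}\int_0^\infty\sqrt t\,\nabla e^{-tL}R_r\,\frac{\ud t}t .
\]
Let $d=d(E,F)\ge r$ and $D>2M$. For $t\le r^2$, we expand $R_r$. The integrand is then a linear combination of the operators
\[
\Big(\frac t{t+jr^2}\Big)^{1/2}W_{\sqrt{t+jr^2}},\qquad0\le j\le M .
\]
By \eqref{pathgrad} and \eqref{sets}, these values of $t$ contribute $O((r/d)^D)$. For $t>r^2$, we write the integrand as $(\sqrt t\,\nabla e^{-tL/2})(e^{-tL/2}R_r)$. By \eqref{RP}, \eqref{path} and \eqref{pathgrad}, its conjugate by $\omega^\theta$ is $(r^2/t)^M$ times an element of $\cO_{\sqrt t}(\sigma,\sigma)$. By \eqref{integral}, these values of $t$ contribute $O((r/d)^{2M})$.

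\emph{Step 3: proof of \eqref{H2} for $T=\cR$.} Let $f\in\cD$, and choose $H\in H^1_{\rm loc}$ with $\nabla H=\cR(\omega^{-\theta}f)$. Let $c$ be the mean of $H$ on $Q$. Since $P_r$ commutes with $L^{-1/2}$ and preserves constants,
\[
\cR P_r(\omega^{-\theta}f)=\nabla P_r(H-c).
\]
The pointwise Poincar\'e inequality gives
\[
|H-c|\lesssim2^{j(n+1)}r\,M_1(\chi_{2^jQ}\nabla H)\quad\text{on }2^jQ .
\]
By Theorem \ref{thm-ell}, $\omega^p\in A_p$, and hence $\omega^{\theta p_\theta}\in A_{p_\theta}$. Using \eqref{pathgrad}, \eqref{tail} and Muckenhoupt's theorem, we obtain for $D>n+1$
\begin{align*}
\ave{(\cR P_r)^{(\theta)}f}_{b_\theta,Q}&\lesssim r^{-1}\ave{\omega^\theta(H-c)}^D_{p_\theta,Q}\\
&\lesssim\ave{\omega^\theta\nabla H}^{D-n-1}_{p_\theta,Q}\lesssim\inf_QM_{p_\theta}(\cR^{(\theta)}f).
\end{align*}

By Proposition \ref{prop-path}, $\cR$ is bounded on $L^p(\omega^p)$.
\end{proof}

\end{document}
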